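\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\cDP}{\chi_\mathrm{DP}}
\newcommand{\fDP}{f_\mathrm{DP}}
\newcommand{\ov}{\overline}

\title{A short proof of a lower bound on the number of edges in DP-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph DP $k$-critical if its DP chromatic number is $k$ and drops on passing to any proper subgraph, and write $\fDP(n,k)$ for the fewest edges that such a graph on $n$ vertices can have. Bradshaw, Choi, Kostochka, and Xu proved that for $k\geq 5$ and $n\geq k+2$,
\[
\fDP(n,k)\geq\left(k-1+\frac1\lambda\right)\frac n2+\frac1\lambda,
\qquad\text{where }\lambda=\left\lceil\frac{k^2-7}{2k-7}\right\rceil .
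\]
We give a short proof of this theorem and of its list coloring analog. The induction runs over a class of coloring problems that is closed under precoloring, with a potential that is linear in the list sizes. There is one configuration to exclude and one discharging rule, and the only result quoted is the DP version of Gallai's theorem on low vertices.
\end{abstract}

\maketitle

\section{Introduction}

All multigraphs below are finite and loopless, and the word \emph{graph} is reserved for those without parallel edges. For a vertex $v$ of a multigraph $G$, we write $d_G(v)$ for the number of edges at $v$ and $N_G(v)$ for its set of neighbors. The edges between disjoint vertex sets $A$ and $B$ form the set $E_G(A,B)$. For $S\subseteq V(G)$, put $\ov S=V(G)\setminus S$ and $\partial(S)=|E_G(S,\ov S)|$. Keeping one edge from each class of parallel edges gives the \emph{underlying graph} of $G$, and $m(G)$ denotes the number of edges discarded in doing so. We say that $G$ \emph{contains $K_t$} if it has $t$ pairwise adjacent vertices.

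\subsection{Known results on proper coloring}

A graph is \emph{$k$-critical} if it is minimal, with respect to taking subgraphs, among the graphs of chromatic number $k$. The study of the least number $f(n,k)$ of edges in such a graph on $n$ vertices goes back to Dirac~\cite{Dirac}. All degrees in a $k$-critical graph are at least $k-1$. Gallai~\cite{Gallai} showed that the vertices of degree exactly $k-1$ induce a graph whose blocks are cliques and odd cycles, and he deduced that for $k\geq4$ and $n\geq k+2$,
\begin{equation}\label{eq:Gallai}
f(n,k)\geq\left(k-1+\frac{k-3}{k^2-3}\right)\frac n2 .
\end{equation}
Kostochka and Yancey~\cite{KY} determined the asymptotics of $f(n,k)$ for every fixed $k$, using the potential method.

\subsection{Known results on list coloring}

In list coloring, due to Vizing~\cite{Vizing} and to Erd\H os, Rubin, and Taylor~\cite{ERT}, each vertex must take its color from a list of its own. The least $t$ for which all assignments of lists of size $t$ allow a proper coloring is $\chi_\ell(G)$. Using $\chi_\ell$ in place of the chromatic number defines \emph{list $k$-critical} graphs and the function $f_\ell(n,k)$. The bound~\eqref{eq:Gallai} remains true for $f_\ell(n,k)$. In this setting it was improved by Kostochka and Stiebitz~\cite{KS}, Kierstead and Rabern~\cite{KR}, Cranston and Rabern~\cite{CR}, and Rabern~\cite{Rab1,Rab2}.

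\subsection{Known results on DP-coloring and the present proof}

DP-coloring is a generalization of list coloring due to Dvo\v r\'ak and Postle~\cite{DP}. A \emph{cover} $(H,L)$ of a multigraph $G$ assigns to the vertices $v$ pairwise disjoint, possibly empty, sets $L(v)$ of \emph{colors}. To each edge $e$ with ends $u,v$ it assigns a matching $M_e$, not necessarily perfect, between $L(u)$ and $L(v)$. The multigraph $H$ has the colors as its vertices and is the union of these matchings. An \emph{$(H,L)$-coloring} picks one color from each $L(v)$ so that no two chosen colors are adjacent in $H$. A partial coloring \emph{forbids} the colors adjacent to those it uses.

For $h:V(G)\to\mathbb Z$, an \emph{$h$-cover} is a cover with $|L(v)|\geq h(v)$ for all $v$, and $G$ is \emph{$h$-colorable} if each of its $h$-covers admits a coloring. The least constant $h$ with this property is $\cDP(G)$. As before, this parameter defines \emph{DP $k$-critical} graphs and the function $\fDP(n,k)$.

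A multigraph is a \emph{GDP-forest} if each of its blocks arises from a complete graph or a cycle by giving all edges of that block the same positive multiplicity. The following counterpart of Gallai's structure theorem is the only outside result that we use.

\begin{thm}[Bernshteyn, Kostochka, and Pron'~\cite{BKP}; see~\cite{DP} for graphs]\label{thm:BKP}
A connected multigraph $G$ that is not $d_G$-colorable is a GDP-forest.
\end{thm}

Combined with Gallai's count, Theorem~\ref{thm:BKP} gives~\eqref{eq:Gallai} for $\fDP(n,k)$. The first asymptotic improvement was the following.

\begin{thm}[Bradshaw, Choi, Kostochka, and Xu~\cite{BCKX}]\label{thm:DP}
Let $k\geq5$ and $\lambda=\left\lceil\frac{k^2-7}{2k-7}\right\rceil$. For every $n\geq k+2$,
\begin{equation}\label{eq:main}
\fDP(n,k)\geq\left(k-1+\frac1\lambda\right)\frac n2+\frac1\lambda .
\end{equation}
\end{thm}

\begin{thm}[Bradshaw, Choi, Kostochka, and Xu~\cite{BCKX}]\label{thm:list}
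For the same $k$ and $n$, the right side of~\eqref{eq:main} is also a lower bound on $f_\ell(n,k)$.
\end{thm}

The same authors treated $k=4$ in~\cite{BCKX2}. Recently, Bradshaw~\cite{Bradshaw} proved that both functions exceed $(k-1+\frac1{28})\frac n2$ for $k\geq47$, and his result implies the two theorems above when $k\geq51$. To our knowledge, the proof in~\cite{BCKX} has been the only one that covers all $k\geq 5$. The purpose of this paper is to give a much shorter one.

\subsection{Outline of the proof and structure of the paper}

We keep the general plan of~\cite{BCKX}. One defines a potential for multigraphs with variable list sizes and bounds the potentials of vertex sets in a minimum counterexample. One then excludes a $K_{k-1}$ of low vertices (those whose degree equals their list size) by replacing it with an edge, and finishes by discharging. The simplification comes from three changes to the statement proved by induction.

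\begin{enumerate}
\item Criticality is replaced by \emph{irreducibility}, a DP version of a notion of Kierstead and Rabern~\cite{KR}. It survives the precoloring of any vertex set. The basic inequality for potentials then follows directly from the induction hypothesis, and Theorem~\ref{thm:list} needs no separate argument.

\item Every missing color lowers the potential by the same amount $\lambda+2$, and every repeated edge costs $2$ more than an ordinary edge. In the discharging, a missing color or a repeated edge is then worth at least as much as a non-low neighbor. So we never have to exclude short lists or blocks with parallel edges, there are no exceptional multigraphs, and the final count takes place in a simple graph. Related penalties for short lists and parallel edges, with other values, are used by Bradshaw~\cite{Bradshaw} to strengthen the induction hypothesis for large $k$.

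\item The bound on the potential has two levels: $-2$ in general, and $-4$ once some list is short. The second level lets us remove a color from any proper induced subgraph, even one attached by a cut edge. So there is no need to work inside a pendent edge-block.
\end{enumerate}

After these changes, a low $K_{k-1}$ is excluded by greedy coloring and by counting the edges of a cut. Neither submodularity nor the description of uncolorable covers by Kim and Ozeki~\cite{KO}, both used in~\cite{BCKX}, is required.

Section~\ref{sec:setup} states the inductive theorem and derives Theorem~\ref{thm:DP} from it. Section~\ref{sec:GDP} counts edges in GDP-forests. Sections~\ref{sec:min} and~\ref{sec:dis} carry out the induction, and Section~\ref{sec:list} deduces Theorem~\ref{thm:list}.

\section{The setup}\label{sec:setup}

Fix $k\geq5$ and put $\alpha=\frac{k-2}{2k-7}$, so that $\lambda=\lceil 1+k\alpha\rceil$. We will use that
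\[
\tfrac12<\alpha\leq1,\qquad \lambda\geq1+k\alpha,\qquad\lambda\geq6 .
\]
The last inequality holds because $k^2-7-5(2k-7)=(k-5)^2+3>0$.

Let $G$ be a multigraph, and let $h:V(G)\to\mathbb Z$ satisfy $h\leq k-1$. Negative values are allowed, and restrictions of $h$ are also denoted by $h$. The \emph{shortage} of a vertex $v$ is $s_h(v)=k-1-h(v)$, and $s_h(G)$ is the sum of all shortages. Define the \emph{potential}
\[
\rho_h(G)=\big(\lambda(k-1)+1\big)|V(G)|-2\lambda|E(G)|-(\lambda+2)s_h(G)-2m(G).
\]
Thus decreasing one value of $h$ by $1$ lowers the potential by exactly $\lambda+2$, and adding an edge lowers it by $2\lambda$ or $2\lambda+2$.

For $X\subseteq V(G)$ and $v\in X$, let
\[
h_X(v)=h(v)-|E_G(v,\ov X)| .
\]
In an $h$-cover, any coloring of $G-X$ leaves at least $h_X(v)$ colors available at $v$. The pair $(G,h)$ is \emph{irreducible} if $V(G)\neq\emptyset$ and there is no nonempty $X\subseteq V(G)$ for which $G[X]$ is $h_X$-colorable. In particular, $G$ itself is then not $h$-colorable.

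\begin{thm}\label{thm:ind}
Let $(G,h)$ be irreducible, where $h\leq k-1$ and $G$ does not contain $K_k$. Then $\rho_h(G)\leq-2$. If $s_h(G)>0$, then $\rho_h(G)\leq-4$.
\end{thm}

This statement takes the place of the inductive statement~\cite[Theorem~2.1]{BCKX}, which concerns a different potential and which we neither use nor reprove. The two potentials agree when $G$ is a graph and $h\equiv k-1$, which is the case needed for Theorems~\ref{thm:DP} and~\ref{thm:list}.

Irreducible pairs arise in two ways.

\begin{lemma}\label{lem:irr}
\leavevmode
\begin{enumerate}[(a)]
\item If $(G,h)$ is irreducible, then so is $(G[X],h_X)$ for every nonempty $X\subseteq V(G)$.
\item Let $(H,L)$ be an $h$-cover of $G$, and let $S$ be an inclusion-minimal set such that $G[S]$ has no $(H,L)$-coloring. Then $(G[S],h)$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $(h_X)_Y=h_Y$ for $Y\subseteq X$. For (b), note that $S\neq\emptyset$, and let $\emptyset\neq X\subseteq S$. Color $G[S\setminus X]$ and delete the forbidden colors from the lists on $X$. Each $v\in X$ keeps at least $h(v)-|E_G(v,S\setminus X)|$ colors, and the resulting cover of $G[X]$ has no coloring.
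\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DP}, assuming Theorem~\ref{thm:ind}]
Let $G$ be a DP $k$-critical graph on $n\geq k+2$ vertices, and let $h\equiv k-1$. Every proper subgraph of $G$ is $h$-colorable, while $G$ is not. So $G$ does not contain $K_k$, and $(G,h)$ is irreducible by Lemma~\ref{lem:irr}(b). Hence $(\lambda(k-1)+1)n-2\lambda|E(G)|\leq-2$, which rearranges to~\eqref{eq:main}.
\end{proof}

\section{A property of GDP-forests}\label{sec:GDP}

For graphs whose blocks are cliques and odd cycles, the next inequality is due to Cranston and Rabern~\cite[Lemma~3.1]{CR}, and~\cite[Lemma~3.2]{BCKX} is a weighted version for multigraphs. Both are proved by induction with a case analysis of end blocks. Choosing a root gives a direct count.

\begin{lemma}\label{lem:GDP}
Let $T$ be a nonempty GDP-forest with no parallel edges, no $K_{k-1}$, and maximum degree at most $k-1$. Then
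\[
2|E(T)|+3\leq\left(k-3+\frac3{k-2}\right)|V(T)|=\left(k-1-\frac1\alpha\right)|V(T)| .
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is connected. Choose a root $r$, and call the vertex of a block nearest to $r$ its \emph{top}. Each $v\neq r$ is a non-top vertex of exactly one block $B_v$. Put $w(v)=d_{B_v}(v)+1$ for $v\neq r$, and $w(r)=3$. Every block is regular, and a $j$-regular block on $b$ vertices has degree sum $jb\leq(j+1)(b-1)$, since $b\geq j+1$. Summing over the blocks gives $2|E(T)|+3\leq\sum_v w(v)$. So it suffices to show that the average of $w$ is at most $k-3+\frac3{k-2}$.

Every block is a cycle or a clique on at most $k-2$ vertices, so $w\leq k-2$. This settles the case $k=5$. Let $k\geq6$. Then $w\leq k-3$ outside the blocks isomorphic to $K_{k-2}$, and these blocks are pairwise disjoint because $2(k-3)>k-1$. The top of such a block has at most two neighbors outside it, and so has weight at most $3$. Hence the $k-2$ vertices of the block have total weight at most $(k-3)(k-2)+3$, as required.
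\end{proof}

\section{Properties of a minimum counterexample $G$}\label{sec:min}

In this section and the next, $(G,h)$ is a counterexample to Theorem~\ref{thm:ind} with as few vertices as possible. Whichever conclusion fails, we have $\rho_h(G)\geq-3$. We abbreviate $\rho_h(G[S])$ to $\rho(S)$ and drop the subscript $G$ from $d$ and $N$. A vertex $v$ is \emph{low} if $d(v)=h(v)$, and $\Lambda$ is the set of low vertices.

\subsection{General observations}

\begin{obs}\label{obs:low}
Every vertex $v$ has $d(v)\geq h(v)$, and $G[\Lambda]$ is a GDP-forest.
\end{obs}

\begin{proof}
Irreducibility with $X=\{v\}$ gives $h(v)-d(v)\leq0$. If $X$ is the vertex set of a component of $G[\Lambda]$, then $h_X=d_{G[X]}$, so Theorem~\ref{thm:BKP} applies to $G[X]$.
\end{proof}

The next inequality is the analog of~\cite[Lemma~4.5]{BCKX} for our potential.

\begin{lemma}\label{lem:gap}
The multigraph $G$ is connected, and every nonempty $S\subsetneq V(G)$ satisfies
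\[
\rho(S)\geq(\lambda-2)\partial(S)+1\geq\lambda-1 .
\]
\end{lemma}

\begin{proof}
Passing from $h$ to $h_{\ov S}$ increases the shortage of $G[\ov S]$ by $\partial(S)$. Therefore
\[
-3\leq\rho_h(G)\leq\rho(S)+\rho(\ov S)-2\lambda\,\partial(S)
=\rho(S)+\rho_{h_{\ov S}}(G[\ov S])-(\lambda-2)\partial(S).
\]
By Lemma~\ref{lem:irr}(a) and minimality, Theorem~\ref{thm:ind} holds for $(G[S],h_S)$ and $(G[\ov S],h_{\ov S})$. If $\partial(S)=0$, then $h_S=h$ on $S$, so the right side is at most $-2-2$, which is impossible. Thus $\partial(S)\geq1$. Now $(G[\ov S],h_{\ov S})$ has positive shortage, so its potential is at most $-4$, and the inequality follows.
\end{proof}

\begin{lemma}\label{lem:spare}
Let $x\in C\subsetneq V(G)$, and obtain $h'$ from $h$ by decreasing $h(x)$ by $1$. Then $G[C]$ is $h'$-colorable.
\end{lemma}

\begin{proof}
If not, then by Lemma~\ref{lem:irr}(b) some pair $(G[S],h')$ with $S\subseteq C$ is irreducible, and Theorem~\ref{thm:ind} holds for it. If $x\notin S$, then $\rho(S)\leq-2$. If $x\in S$, then $\rho(S)\leq-4+(\lambda+2)=\lambda-2$. Both contradict Lemma~\ref{lem:gap}.
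\end{proof}

\subsection{Cliques of low vertices in $G$}

\begin{lemma}\label{lem:clique}
The multigraph $G[\Lambda]$ does not contain $K_{k-1}$.
\end{lemma}

\begin{proof}
Suppose that $K$ is a set of $k-1$ pairwise adjacent low vertices. By Observation~\ref{obs:low}, all pairs in $K$ have the same multiplicity $q$, and $q(k-2)\leq k-1$ forces $q=1$. Each vertex of $K$ has at most one edge to $\ov K$. Also $\ov K\neq\emptyset$, since otherwise $h\equiv k-2$ and $\rho_h(G)=-(k-1)\leq-4$.

Let $K\subseteq X\subseteq V(G)$. In an $h_X$-cover of $G[X]$, each $w\in K$ has at least $d_{G[X]}(w)$ colors. This gives the following way to finish a coloring.
\begin{itemize}
\item[$(*)$] Suppose that a partial coloring of $G[X]$ colors all of $X\setminus K$, and that some uncolored $v\in K$ has fewer forbidden colors than colored neighbors. Then the coloring extends to $G[X]$.
\end{itemize}
Indeed, the other uncolored vertices can be colored greedily while their neighbor $v$ is uncolored, and afterwards a color remains for $v$.

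\medskip
\noindent\textbf{Step 1:} \emph{$G-K$ is connected, and each vertex of $K$ has exactly one edge to $\ov K$.}

It suffices to show that every vertex of $K$ has a neighbor in every component of $G-K$. Suppose that $v\in K$ has no neighbor in a component with vertex set $C$. As $G$ is connected, there is an edge $ux$ with $u\in K$ and $x\in C$. Put $X=K\cup C$. Then $h_X(u)=k-1$, $h_X(v)=k-2$, and $h_X=h$ on $C$.

Take any $h_X$-cover of $G[X]$, and discard colors so that $|L(v)|=k-2$. Give $u$ a color with no neighbor in $L(v)$. This forbids at most one color at $x$ and none elsewhere in $C$, so we can color $C$ by Lemma~\ref{lem:spare} and finish by $(*)$. Hence $G[X]$ is $h_X$-colorable, contrary to irreducibility.

\medskip
Let $Y$ be the set of vertices in $\ov K$ with a neighbor in $K$. Since $G$ does not contain $K_k$, Step~1 gives $|Y|\geq2$. For distinct $x,y\in Y$, let $G_{xy}$ be obtained from $G-K$ by adding a new edge $xy$, possibly parallel to old ones.

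\medskip
\noindent\textbf{Step 2:} \emph{For all distinct $x,y\in Y$, the multigraph $G_{xy}$ is not $h$-colorable.}

Let $u,v\in K$ be neighbors of $x,y$, respectively. By Step~1, $u\neq v$ and $h(u)=h(v)=k-1$. Take an $h$-cover of $G$ with no coloring. After discarding colors and enlarging $M_{uv}$, we may assume that $M_{uv}$ is perfect. Restrict this cover to $G-K$, and assign to the new edge the composition of the matchings $M_{xu}$, $M_{uv}$, and $M_{vy}$. This gives an $h$-cover of $G_{xy}$.

Suppose that it has a coloring $\varphi$. If $\varphi(y)$ forbids no color at $v$, then $\varphi$ extends to $G$ by $(*)$. Otherwise $\varphi(y)$ forbids some $c\in L(v)$. Let $c'\in L(u)$ be matched to $c$. By the choice of the new matching, $\varphi(x)$ does not forbid $c'$, so we may give $u$ the color $c'$. Now $u$ and $y$ forbid the same color at $v$, and $(*)$ again yields a coloring of $G$. Both cases contradict the choice of the cover.

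\medskip
\noindent\textbf{Step 3:} \emph{For all distinct $x,y\in Y$, the multigraph $G_{xy}$ contains $K_k$.}

If not, then Step~2, Lemma~\ref{lem:irr}(b), and the minimality of $G$ give a nonempty $S\subseteq\ov K$ with $\rho_h(G_{xy}[S])\leq-2$. Thus $\rho(S)\leq-2+(2\lambda+2)=2\lambda$. Since $\rho(S)>0$ by Lemma~\ref{lem:gap}, the set $S$ contains both $x$ and $y$. If $S=\ov K$, then $\partial(S)=k-1$. Otherwise $S$ sends at least two edges to $K$ and, as $G-K$ is connected, at least one to $\ov K\setminus S$. In either case $\partial(S)\geq3$, so Lemma~\ref{lem:gap} gives $\rho(S)\geq3\lambda-5>2\lambda$, a contradiction.

\medskip
\noindent\textbf{Step 4:} \emph{The final contradiction.}

Since $G$ does not contain $K_k$, Step~3 shows that any two vertices of $Y$ are nonadjacent in $G$ and have at least $k-2$ common neighbors in $\ov K$. Fix distinct $x,y\in Y$, and let $S$ be the vertex set of a $K_k$ in $G_{xy}$; it contains $x$ and $y$. As $G[S]$ has at least $\binom k2-1$ edges,
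\[
\rho(S)\leq k+2\lambda<(\lambda-2)k+1,
\]
where the second inequality is equivalent to $(\lambda-3)(k-2)>5$. So $\partial(S)\leq k-1$ by Lemma~\ref{lem:gap}.

Suppose that $Y$ has a third vertex $z$. It is not adjacent to $x$, so $z\notin S$. There are $k-2$ edge-disjoint paths of length two from $x$ to $z$ in $G-K$, and each has an edge leaving $S$. Together with the edges from $x$ and $y$ to $K$, this gives $\partial(S)\geq k$, which is impossible.

Hence $Y=\{x,y\}$. All $k-1$ edges leaving $K$ end in $S$, and so no other edge leaves $S$. As $G$ is connected, $V(G)=K\cup S$. Thus $G$ has $2k-1$ vertices and at least $2\binom k2-1$ edges, and
\[
\rho_h(G)+(\lambda+2)s_h(G)\leq 2k-1-\lambda(k-3)\leq17-4k\leq-3 .
\]
Both conclusions of Theorem~\ref{thm:ind} therefore hold for $(G,h)$, a contradiction.
\end{proof}

\section{Discharging}\label{sec:dis}

Give each vertex $v$ the initial charge
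\[
ch(v)=\lambda\big(d(v)-h(v)\big)+2s_h(v)+\big(d(v)-|N(v)|\big)-1 .
\]
Since $\sum_v(d(v)-|N(v)|)=2m(G)$, the total charge is $-\rho_h(G)\leq3$. A non-low vertex has charge at least $\lambda-1\geq5$, so $\Lambda\neq\emptyset$. Let $T$ be the underlying graph of $G[\Lambda]$. By Observation~\ref{obs:low} and Lemma~\ref{lem:clique}, $T$ satisfies the hypotheses of Lemma~\ref{lem:GDP}.

The only rule is that \emph{each non-low vertex gives $\alpha$ to each of its low neighbors}. Let $ch^*$ denote the resulting charge.

\begin{enumerate}
\item[(N)] Let $v$ be non-low, and put $j=d(v)-h(v)\geq1$. Then $|N(v)|\leq k-1+j\leq kj$. As $\lambda-k\alpha\geq1$,
\[
ch^*(v)\geq(\lambda-k\alpha)j-1+2s_h(v)\geq2s_h(v).
\]
\item[(L)] Let $v$ be low. It receives $\alpha(|N(v)|-d_T(v))$. As $\alpha\leq1$ and $d(v)=k-1-s_h(v)$,
\[
ch^*(v)\geq2s_h(v)+\alpha\big(d(v)-d_T(v)\big)-1=(2-\alpha)s_h(v)+\alpha\big(k-1-d_T(v)\big)-1 .
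\]
\end{enumerate}

Summing over all vertices and applying Lemma~\ref{lem:GDP}, we get
\begin{align*}
-\rho_h(G)&\geq(2-\alpha)s_h(G)+\alpha\big((k-1)|V(T)|-2|E(T)|\big)-|V(T)|\\
&\geq(2-\alpha)s_h(G)+3\alpha .
\end{align*}
Since $\alpha>\frac12$, the last expression exceeds $1$, and if $s_h(G)>0$ it is at least $2+2\alpha>3$. The potential is an integer, so $\rho_h(G)\leq-2$, and $\rho_h(G)\leq-4$ if $s_h(G)>0$. Thus $(G,h)$ is not a counterexample, and Theorem~\ref{thm:ind} is proved. \qed

\section{Bound for list coloring}\label{sec:list}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
A list $k$-critical graph $G$ on $n\geq k+2$ vertices does not contain $K_k$. Choose lists of size $k-1$ from which $G$ cannot be colored. Taking disjoint copies of the lists and matching equal colors along each edge gives an $h$-cover with $h\equiv k-1$. In this cover $G$ has no coloring, but every proper induced subgraph has one. So $(G,h)$ is irreducible by Lemma~\ref{lem:irr}(b), and Theorem~\ref{thm:ind} gives $(\lambda(k-1)+1)n-2\lambda|E(G)|\leq-2$, as required.
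\end{proof}

\medskip
\noindent\textbf{Concluding remarks.}
The constant $-4$ in Theorem~\ref{thm:ind} is exactly what Lemma~\ref{lem:spare} needs when a set is attached by a cut edge. For $k=5$ it is attained by $K_4$ with $h\equiv3$. It cannot be claimed for zero shortage: the Haj\'os join of two copies of $K_5$ is $5$-critical with $9$ vertices and $19$ edges, so with $h\equiv4$ it is irreducible and has potential $-3$. This is why the theorem has two levels.

\end{document}
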